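\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\hk}{\hat\kappa}

\title[Non-centered Willmore spheres in Schwarzschild]{Non-centered area-constrained Willmore spheres\\ in the Schwarzschild manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the centered spheres are not the only area-constrained Willmore spheres in the spatial Schwarzschild manifold of mass $m$. This answers a question of Eichmair, Koerber, Metzger and Schulze, and shows that Brendle's theorem on constant mean curvature surfaces has no analogue for the Hawking mass. Our examples are embedded and have Hawking mass between $0$ and $m$. They exist for every large area, and their number tends to infinity with the area. Each consists of a minimal plane wrapped around the horizon and a large round cap, joined by a long neck on which a residue almost vanishes.
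\end{abstract}
\maketitle

\section{Introduction}

In \cite{LYZ}, Li, Yin and Zhou analysed the long necks that form when Willmore surfaces degenerate. They regard the mean curvature as an almost harmonic function on a cylinder, split off the Fourier mode that obstructs the three-circle inequality, and identify the size of this mode with a residue. The residue and the length of the neck then determine the shape and the energy of the neck. This sharpens the residue criterion of Laurain and Rivi\`ere \cite{LR}. In the present paper we construct surfaces whose necks are likewise governed by a residue, and thereby settle a uniqueness question from mathematical relativity.

The spatial Schwarzschild manifold of mass $m>0$ is
\[
M=\{x\in\R^3:|x|>m/2\},\qquad g=\phi^4g_{\R^3},\qquad \phi=1+\frac m{2|x|}.
\]
The sphere $|x|=m/2$ is the horizon. The Hawking mass of a closed surface $\Sigma\subset M$ with mean curvature $H$ is
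\[
m_H(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\Big(1-\frac1{16\pi}\int_\Sigma H^2d\mu\Big).
\]
Its critical points among surfaces of fixed area are the \emph{area-constrained Willmore surfaces}. They are the solutions of
\begin{equation}\label{eq:W}
\Delta H+\big(|\mathring A|^2+\operatorname{Ric}(\nu,\nu)+\kappa\big)H=0
\end{equation}
for some $\kappa\in\R$, where $\mathring A$ is the traceless second fundamental form. The centered spheres $|x|=\mathrm{const}$ are solutions, and have Hawking mass $m$.

Brendle \cite{Br} proved that the centered spheres are the only closed embedded surfaces of constant mean curvature in $M$. For \eqref{eq:W}, uniqueness has been proved under additional assumptions, and more generally in manifolds asymptotic to $M$. Write $|\Sigma|=4\pi\lambda^2$ and $\rho=\min_\Sigma|x|$. Lamm, Metzger and Schulze \cite{LMS} and Koerber \cite{K} treated large, nearly round spheres with $\rho/\lambda$ close to $1$. Eichmair and Koerber \cite{EK} treated large spheres with $m_H\ge0$ for which $\rho/\lambda$ is bounded from below. Eichmair, Koerber, Metzger and Schulze \cite{EKMS} weakened the last condition to $\log\lambda\ll\rho$. Two questions remain.
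{\it
\begin{itemize}
\item[Q1)] Is every area-constrained Willmore sphere in $M$ centered?
\item[Q2)] Is this true at least for embedded spheres with large area and non-negative Hawking mass?
\end{itemize}}
Question Q1) is recorded as open in \cite[Remark 2(iv)]{EKMS}. The authors of \cite{EK,EKMS} expect that a uniqueness theorem has to exclude a bounded set, but to our knowledge no counterexample to Q2) was available. We answer both questions in the negative.

\begin{thm}\label{thm:main}
Let $m>0$, $\delta>0$ and $j\in\mathbb N$. For every sufficiently large $\lambda$, the manifold $M$ contains $j$ pairwise non-congruent, smooth, embedded area-constrained Willmore spheres $\Sigma$ which enclose the horizon and satisfy
\[
|\Sigma|=4\pi\lambda^2,\qquad \frac m2<m_H(\Sigma)<m,\qquad \min_\Sigma|x|<(1+\delta)\frac m2 .
\]
The same is true for spheres that do not enclose the horizon. Both statements remain true with $0<m_H(\Sigma)<m/2$ in place of $m/2<m_H(\Sigma)<m$.
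\end{thm}

\begin{rem}
The closest earlier examples are the following. Ikoma, Malchiodi and Mondino \cite[Theorem 1.6]{IMM} found small area-constrained Willmore tori in the doubled Schwarzschild manifold. Eichmair and Koerber \cite{EK,EK2} found non-canonical large spheres for metrics whose scalar curvature does not vanish. Koerber \cite{K} observed that joining spheres near the horizon by small catenoids gives surfaces of arbitrarily large Hawking mass. Those are comparison surfaces, and are not claimed to solve \eqref{eq:W}. Our spheres have less Hawking mass than the centered ones, so they are not maximizers.
\end{rem}

\begin{rem}
Our spheres come close to the horizon. The theorem therefore does not bear on the conjecture in \cite{EKMS} about spheres with large $\rho$.
\end{rem}

By scaling we assume from now on that $m=2$, so that the horizon is $|x|=1$.

To describe the spheres we need a family of minimal surfaces. For $|s|>1$, let $P_s$ be the minimal surface in $M$ that is symmetric about the $z$-axis and meets it at height $s$. Let $r$ be the Euclidean distance to the axis, and let $J_s$ be the rotationally symmetric Jacobi field on $P_s$ that equals $1$ on the axis.

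\begin{thm}\label{thm:planes}
Each $P_s$ is a properly embedded plane. Outside a compact set it is a graph, on which
\[
z=c(s)-a(s)\log r+o(1),\qquad J_s=\alpha(s)+b(s)\log r+o(1)
\]
as $r\to\infty$. The coefficients are continuous in $s$, and $(\alpha,b)$ never vanishes. The function $a$ is odd and of class $C^1$. Moreover,
\begin{itemize}
\item[1)] $a'(s)=-(1+|s|^{-1})^2\,b(s)$;
\item[2)] $a$ takes both signs on $(1,1+\delta)$ for every $\delta>0$;
\item[3)] $|a(s)|<4$.
\end{itemize}
\end{thm}

We try to close up $P_s$ by giving it a small mean curvature $H\approx2\lambda^{-1}J_s/\alpha(s)$, which bends its end into a sphere of radius $\lambda$. Between the scales $1$ and $\lambda$ there is a neck of conformal length about $\log\lambda$, on which $H$ is almost harmonic. The mode that causes the obstruction in \cite{LYZ} is absent by symmetry. Its role is taken by the mode $\log r$. To leading order, the coefficient of this mode is the translation residue, called $\tau_1$ in \cite{LYZ}, and here it is proportional to $b(s)$. A round cap cannot absorb this residue, so we need $b(s)\approx0$. Parts 1) and 2) of Theorem \ref{thm:planes} provide infinitely many such planes. The energy is then read off from the second coefficient, $a(s)$.

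\begin{thm}\label{thm:glue}
Let $I\subset\{|s|>1\}$ be a compact interval at whose endpoints $a'$ has opposite signs. For every sufficiently large $\lambda$ there are $s_\lambda\in I$ and a smooth, embedded, rotationally symmetric area-constrained Willmore sphere $\Sigma_\lambda\subset M$ of area $4\pi\lambda^2$ such that
\begin{itemize}
\item[1)] $a'(s_\lambda)=O(\lambda^{-1}\log\lambda)$;
\item[2)] $\min_{\Sigma_\lambda}|x|=|s_\lambda|$, and $\Sigma_\lambda$ encloses the horizon if and only if $s_\lambda>0$;
\item[3)] $m_H(\Sigma_\lambda)=1+a(s_\lambda)/4+o(1)$ as $\lambda\to\infty$.
\end{itemize}
\end{thm}

Because of the symmetry, an elementary lemma on ordinary differential equations gives the asymptotics we need. We share with \cite{LYZ} the description of a neck by a residue, but use none of its theorems. Attaching a large sphere to a flat end is a familiar device in Willmore theory; see \cite{BK}. Other minimal surfaces in asymptotically flat and Schwarzschild manifolds are constructed in \cite{CK,BM,CLY}, those in \cite{BM} being rotationally symmetric. We claim no novelty for the mere existence of the planes $P_s$.

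Section \ref{sec:ode} contains the equations and the lemma on the resonant mode. Theorem \ref{thm:planes} is proved in Section \ref{sec:planes}. In Section \ref{sec:neck} we expand the solution along the neck, and in Section \ref{sec:proof} we prove Theorems \ref{thm:glue} and \ref{thm:main}. The appendix treats the initial value problem on the axis.

\section{The equations and the resonant mode}\label{sec:ode}

\subsection{Surfaces of revolution}
Consider a profile curve $(r(\tau),z(\tau))$ parametrized by Euclidean arc length. Write $r'=\cos\theta$ and $z'=-\sin\theta$. The Euclidean unit normal is $(\sin\theta,\cos\theta)$, and the Euclidean principal curvatures are $k_1=\theta'$ and $k_2=r^{-1}\sin\theta$. Put
\[
\varrho=|x|,\qquad S=\sin\theta,\qquad p=r\sin\theta+z\cos\theta .
\]
By the rule for a conformal change of metric,
\begin{equation}\label{eq:H}
k_1+k_2=\phi^2H+B,\qquad B=\frac{4p}{\varrho^2(\varrho+1)} .
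\end{equation}
The Ricci tensor of $g$ is $2\phi^{-2}\varrho^{-3}(g_{\R^3}-3\,d\varrho\otimes d\varrho)$. Hence \eqref{eq:W} becomes
\begin{equation}\label{eq:ode}
(rH')'+r(U+\kappa\phi^4)H=0,
\end{equation}
where
\[
U=\tfrac12(k_1-k_2)^2+V,\qquad V=2\phi^{-2}\varrho^{-3}\big(1-3p^2\varrho^{-2}\big).
\]
For $r>0$, these equations form a smooth first order system for $(r,z,\theta,H,rH')$. By Lemma \ref{lem:axis}, there is exactly one solution which starts on the axis with $\theta=0$ and given values of $z$, $H$ and $\kappa$. We call such solutions \emph{regular}. The system is invariant under $(z,\theta,H)\mapsto(-z,-\theta,-H)$.

We have $(rS)'=r\cos\theta\,(k_1+k_2)$. Therefore the quantity
\begin{equation}\label{eq:D}
D:=r^2(k_1-k_2)=r^2(\phi^2H+B)-2rS
\end{equation}
satisfies the Codazzi equation
\begin{equation}\label{eq:codazzi}
D'=r^2(\phi^2H+B)' .
\end{equation}
Where $r\ge2$, $|S|\le3/4$ and $\cos\theta>0$, we regard $B$ and $V$ as functions of $(r,z,S)$. There
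\begin{equation}\label{eq:BV}
r|\partial_zB|+|\partial_SB|\le Cr^{-2},\qquad |V|+r|\partial_zV|+|\partial_SV|\le Cr^{-3}.
\end{equation}

\subsection{Almost harmonic functions on a cylinder}
A harmonic function on $\R\times S^1$ that does not depend on the angle has the form $\alpha+\beta t$. The next lemma shows that, for almost harmonic functions, the remainder decays exponentially. A dot denotes $d/dt$.

\begin{lem}\label{lem:mode}
Let $\gamma>0$ and $t_0>0$. Let $(f,F)$ be a nonzero solution on $[t_0,\infty)$ of
\[
\dot f=(1+e_1)F,\qquad \dot F=e_2f+e_3F,\qquad |e_i(t)|\le C_0e^{-\gamma t}.
\]
Then $(f-tF,F)$ converges as $t\to\infty$ to a vector $(\alpha,\beta)\ne(0,0)$, and
\[
|f-\alpha-\beta t|+|F-\beta|\le C(1+|\beta|t)e^{-\gamma t}.
\]
The constant $C$ and the rate of convergence depend only on $\gamma$, $t_0$, $C_0$ and a bound for $|(f,F)(t_0)|$.
\end{lem}

\begin{proof}
The vector $X=(f-tF,F)$ satisfies $|\dot X|\le Ct^2e^{-\gamma t}|X|$. So $|X|$ stays comparable to $|X(t_0)|$, and $X=(\alpha,\beta)+O(t^2e^{-\gamma t})$ with $(\alpha,\beta)\ne(0,0)$. It follows that $f-\beta t\to\alpha$ and $|f|+|F|\le C(1+|\beta|t)$. Now integrate the equations for $F$ and for $f-\beta t$, in this order, from $t$ to $\infty$.
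\end{proof}

If the coefficients and the initial values depend continuously on a parameter, with locally uniform bounds, then so does $(\alpha,\beta)$.

\section{Minimal planes near the horizon}\label{sec:planes}

In this section we prove Theorem \ref{thm:planes}. The profile of $P_s$ is the regular solution with $z(0)=s$ and $H\equiv0$. Since $P_{-s}$ is the mirror image of $P_s$, we may assume that $s>1$.

\subsection{The end of $P_s$}
Write $(r,z)=\varrho(\sin\omega,\cos\omega)$, and set $\chi=\omega-\theta$, $y=\log\varrho$ and $dt=d\tau/\varrho$, with $t=0$ on the axis. Then $p=\varrho\cos\chi$, and \eqref{eq:H} with $H=0$ reads
\begin{equation}\label{eq:min}
\dot y=\sin\chi,\qquad\dot\omega=\cos\chi,\qquad\dot\chi=2N\cos\chi-\cot\omega\sin\chi,
\end{equation}
where $N=(\varrho-1)/(\varrho+1)=\tanh(y/2)$. The functions
\[
u=\cos\omega,\qquad v=\sin\omega\cos\chi,\qquad E=\sin\omega\sin\chi
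\]
satisfy $u^2+v^2+E^2=1$. They start at $(1,0,0)$ and obey
\begin{equation}\label{eq:osc}
\dot u=-v,\qquad\dot v=u-2N\dot y\,v,\qquad\dot E=2N\sin\omega\cos^2\chi .
\end{equation}
(For $N=0$, $E$ is the familiar first integral of rotational minimal surfaces in $S^2\times\R$; compare \cite{PR}.) Thus $E$ is nondecreasing, and positive for $t>0$. Since $\sin\omega\ge E$ and $\dot y\ge E$, the solution exists for all $t>0$, both $\omega$ and $\chi$ stay in $(0,\pi)$, and $\varrho$ increases strictly to infinity. So $P_s$ is a properly embedded plane. We also record that
\begin{equation}\label{eq:rho}
\varrho'>0\quad\text{for }\tau>0,\qquad \varrho''(0)=N(s)/s>0 .
\end{equation}

The following estimates are uniform for $s$ in a compact subset of $(1,\infty)$. By \eqref{eq:osc},
\begin{equation}\label{eq:u}
\ddot u+d\,\dot u+u=0,\qquad d=2N\dot y .
\end{equation}
For $t\ge1$ the damping $d$ lies between a positive constant and $2$. So for small $\delta>0$ the function $Q=u^2+v^2-\delta uv$ satisfies $\dot Q\le-cQ$ with $c>0$, and $(u,v)$ decays exponentially. Since $E\le\dot y\le1$, it follows that $y=t+O(1)$ and that $d-2$ decays exponentially. The function $f=e^tu$ solves $\ddot f=(2-d)(\dot f-f)$, so Lemma \ref{lem:mode} gives $|u|+|v|\le Cte^{-t}$ for $t\ge1$. Hence $|z|+\varrho|\theta|\le C\log\varrho$ for large $\varrho$. For each large $R$, the profile therefore meets the line $r=R$ exactly once, and is a graph over $[R,\infty)$ from then on.

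On this graph the pair $(z,F)$, with $F=rz'=-rS$, satisfies
\[
r\partial_rz=\frac F{\cos\theta},\qquad r\partial_rF=-\frac{4r^2(z\cos\theta-F)}{\varrho^2(\varrho+1)} .
\]
The pair $(z,F)$ vanishes nowhere on the profile. Indeed, at a zero we would have $z=p=0$, hence $u=\dot u=0$, which is impossible by \eqref{eq:u}. Lemma \ref{lem:mode}, with $\log r$ in the role of $t$ and $\gamma=1$, gives continuous functions $(c,a)\ne(0,0)$ such that
\begin{equation}\label{eq:end}
z=c-a\log r+O(r^{-1}\log r),\qquad rS=a+O(r^{-1}\log r).
\end{equation}
Consequently
\begin{equation}\label{eq:end2}
B=O(r^{-3}\log r),\qquad |k_1|+|k_2|=O(r^{-2}),\qquad U=O(r^{-3}).
\end{equation}
The Jacobi equation on $P_s$ is $(rJ')'+rUJ=0$. By \eqref{eq:end2}, Lemma \ref{lem:mode} applies to $(J_s,rJ_s')$. We obtain continuous functions $(\alpha,b)\neq(0,0)$ such that
\begin{equation}\label{eq:J}
|J_s-\alpha-b\log r|+|rJ_s'-b|\le Cr^{-1}(1+|b|\log r).
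\end{equation}

\begin{proof}[Proof of part 1)]
The normal speed of the family $P_s$ with respect to $g$ is a symmetric Jacobi field. Its value on the axis is $\phi_s^2$, where $\phi_s=1+1/s$. So on the graph $z=z(s,r)$ we have $\phi^2\cos\theta\,\partial_sz=\phi_s^2J_s$. Differentiating $\tan\theta=-\partial_rz$ in $s$ gives
\[
\partial_s(rS)=-\phi_s^2\cos^3\theta\;r\partial_r\Big(\frac{J_s}{\phi^2\cos\theta}\Big).
\]
By \eqref{eq:end}--\eqref{eq:J}, the right side tends to $-\phi_s^2b(s)$ as $r\to\infty$, locally uniformly in $s$. Since $rS\to a(s)$, the claim follows.
\end{proof}

\subsection{Oscillation of the logarithmic growth}
We first show that $P_s$ sweeps over the horizon many times when $s$ is close to $1$.

\begin{lem}\label{lem:wrap}
As $s\downarrow1$, $u(t)\to\cos t$ locally uniformly on $[0,\infty)$. In particular, the number $n(s)$ of zeros of $z$ on the profile tends to infinity.
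\end{lem}

\begin{proof}
The functions $y,E,u,v$ are uniformly Lipschitz. Consider a locally uniform limit along a sequence $s\downarrow1$, and denote it by the same letters. It starts at $(0,0,1,0)$. Since $2N\le y$, it satisfies almost everywhere
\[
\dot u=-v,\qquad|\dot v-u|\le y|v|,\qquad0\le\dot E\le y|v|,\qquad\dot y\ge0,\qquad\dot y\,|v|\le E .
\]
Suppose that $y=E=0$ on $[0,t_0]$ for some $t_0\ge0$. Then $(u,v)=(\cos t,\sin t)$ on this interval. There is $\delta>0$ such that
\[
v(t)\ne0\quad\text{and}\quad|v(t')|\le2|v(t)|\qquad\text{for }t_0\le t'<t\le t_0+\delta .
\]
If $v(t_0)\ne0$, this follows from continuity. If $v(t_0)=0$, then $\dot v$ is close to $u(t_0)=\pm1$ near $t_0$, so $|v|$ increases after $t_0$.

As $y$ is nondecreasing, we get $E(t)\le2\delta\,y(t)|v(t)|$ on $[t_0,t_0+\delta]$. Hence $\dot y\le2\delta y$ there, and so $y=E=0$ on $[0,t_0+\delta]$. It follows that $y$ and $E$ vanish identically, and that $u=\cos t$.
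\end{proof}

\begin{proof}[Proof of part 2)]
Let $\Theta(\tau)$ be the continuous argument of the nonzero vector $(z,F)$, with $\Theta(0)=0$. At each zero of $z$ we have $\Theta'=-1/r<0$. So $\Theta<\pi/2-i\pi$ after the $i$-th zero.

Let $\tilde\Theta$ be the continuous argument of the sheared vector $(z-F\max\{\log r,0\},F)$, with $\tilde\Theta(0)=0$. The two vectors never point in opposite directions, so $|\tilde\Theta-\Theta|<\pi$. By Lemma \ref{lem:mode}, the sheared vector converges to $(c,-a)\ne(0,0)$, locally uniformly in $s$. Thus $\tilde\Theta_\infty(s)=\lim_{\tau\to\infty}\tilde\Theta$ is a continuous argument of $(c(s),-a(s))$, and
\[
\tilde\Theta_\infty(s)\le3\pi/2-n(s)\pi .
\]
By Lemma \ref{lem:wrap}, the point $(c,-a)$ winds infinitely often about the origin as $s\downarrow1$.
\end{proof}

\subsection{A bound for the logarithmic growth}

\begin{proof}[Proof of part 3)]
Reflection replaces $(\omega,\chi,\theta,a)$ by $(\pi-\omega,\pi-\chi,-\theta,-a)$ and preserves \eqref{eq:min}. We may therefore allow both signs of $s$ and assume that $a>0$. Let $t_0\ge0$ be the last zero of $\theta$, so that $0<\chi<\omega<\pi$ for $t>t_0$. Integrating $(rS)'=rB\cos\theta$ gives
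\begin{equation}\label{eq:a}
a=\int_{t_0}^\infty w\cos\theta\;v\,dt=-\int_{t_0}^\infty w\cos\theta\;\dot u\,dt,\qquad w=\frac{4\varrho}{\varrho+1}.
\end{equation}
The weight $w$ is increasing and less than $4$.

At a zero of $v$ in $(t_0,\infty)$ we have $\omega>\chi=\pi/2$, so $\dot v=u<0$. Hence $v$ has at most one zero there. If $v<0$ throughout, then $\pi/2<\chi<\omega$ and $\cos\theta>0$, so that \eqref{eq:a} is negative, contrary to our assumption. If $v>0$ throughout, then $u$ decreases to $0$, and $a<4u(t_0)\le4$.

In the remaining case $v>0$ on $(t_0,t_1)$ and $v<0$ on $(t_1,\infty)$. Then $\omega(t_0)=\chi(t_0)\le\pi/2$. So $u$ decreases from $u(t_0)\ge0$ to $u(t_1)<0$, and then increases to $0$. Each value in $(u(t_1),0)$ is taken at two times $t_-<t_1<t_+$. At these times $\omega$ is the same, and $\chi(t_-)<\pi/2<\chi(t_+)<\omega$. It follows that
\[
\cos\theta(t_+)>\max\{0,\cos\theta(t_-)\}.
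\]
Also $w(t_+)>w(t_-)$. So the times at which $u<0$ make a negative total contribution to \eqref{eq:a}, and again $a<4u(t_0)\le4$.
\end{proof}

\section{Expansions along the neck}\label{sec:neck}

Fix $I$ as in Theorem \ref{thm:glue}. From now on, constants depend only on $I$. By Theorem \ref{thm:planes}, $b$ takes both signs on $I$, and there is $K>1$ such that $K^{-1}\le|\alpha|\le K$ at all points of $I$ where $|b|$ is small. For large $\lambda$ put
\[
\eta=\lambda^{-3/4},\qquad \ell=\log\lambda .
\]
Choose an interval $I_\lambda\subset I$ on which $|b|\le\eta$, with $b=\eta$ at one endpoint and $b=-\eta$ at the other. The normalized residue $\beta=b/\alpha$ satisfies $|\beta|\le K\eta$ on $I_\lambda$. At the two endpoints it has opposite signs, and $|\beta|\ge\eta/K$. Our parameters are
\[
(s,\hk,\e)\in\mathcal B:=I_\lambda\times[-K\eta,K\eta]\times[1/(2\lambda),2/\lambda].
\]
We shall often use that $\e\ell^2=o(\eta)$ and $\eta^2\ell=o(\e)$.

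The \emph{inner solution} is the regular solution with
\[
z(0)=s,\qquad H(0)=2\e/\alpha(s),\qquad\kappa=\e^2\hk .
\]
We write $H=2\e h$ and $\Gamma=rh'$. A subscript $0$ refers to $P_s$, and we set $h_0=J_s/\alpha$ and $\Gamma_0=rh_0'$. Finally, put $r_*=1/(2\e)$ and $q=\sqrt3/2$.

For large $r\le r_*$, \eqref{eq:J} gives
\begin{equation}\label{eq:h0}
h_0=1+O(r^{-1}+\eta\ell),\qquad\Gamma_0=\beta+O(r^{-1}).
\end{equation}
Fix $R>2$, independent of $\lambda$, so large that on $[R,r_*]$ the plane $P_s$ is a graph with $|S_0|\le1/10$, $|z_0|\le r/10$ and $|h_0-1|\le1/4$.

\begin{pro}\label{pro:neck}
For large $\lambda$, the following statements hold uniformly on $\mathcal B$.
\begin{itemize}
\item[1)] Until $r$ reaches $R$, the functions $r,z,\theta,\theta',h,\Gamma$ differ by $O(\e)$ from those of $P_s$.
\item[2)] From then on the inner solution is a graph over $[R,r_*]$. On this graph $|S|\le2/3$, and
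\begin{gather}
h=1+O(r^{-1}+\eta\ell),\label{eq:nh}\\
S=\e r+a(s)r^{-1}+O(r^{-2}\log r+\e+\e r\eta\ell),\label{eq:nS}\\
|z|\le C(\log r+\e r^2),\quad|B|\le C(r^{-3}\log r+\e r^{-1}),\quad|D|\le C(1+\e\eta r^2).\label{eq:nB}
\end{gather}
\item[3)] At $r=r_*$ we have $\e z=q-1+O(\eta\ell)$ and
\begin{equation}\label{eq:in}
\Gamma=\beta-(1-q)\hk+O(\e\ell),\qquad\e D=2(1-q)\beta-(1-q)^2\hk+O(\e\ell).
\end{equation}
\end{itemize}
\end{pro}

\begin{proof}
Written in terms of $h$, the system depends smoothly on $\e$ and $\hk$. For $\e=0$ its solution is $P_s$ together with $h_0$. This proves 1).

Let $[R,\bar r]\subset[R,r_*]$ be the largest interval over which the solution is a graph with
\begin{equation}\label{eq:boot}
|S|\le3/4,\qquad|h|\le2,\qquad|\Gamma-\Gamma_0|\le\e^{2/3}.
\end{equation}
We compare it with $P_s$ at equal values of $r$. The equations on this interval are
\begin{gather*}
\partial_r(rS)=r(2\e\phi^2h+B),\qquad\partial_rz=-\tan\theta,\\
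\partial_rh=\frac\Gamma{r\cos\theta},\qquad\partial_r\Gamma=-\frac{r(U+\e^2\hk\phi^4)h}{\cos\theta}.
\end{gather*}

{\bf Step 1.} {\it The shape of the neck.} Put $\sigma=r(S-S_0)$ and $\zeta=z-z_0$. Both are $O(\e)$ at $r=R$. By \eqref{eq:BV},
\[
|\partial_r\sigma|\le C\e r+Cr^{-2}(|\sigma|+|\zeta|),\qquad|\partial_r\zeta|\le C|\sigma|/r .
\]
Let $X(r)=\sup_{[R,r]}|\sigma|$. Then $|\zeta|\le C\e+CX\log r$, and therefore
\[
X(r)\le C\e r^2+C\int_R^r\xi^{-2}\log\xi\;X(\xi)\,d\xi .
\]
The kernel is integrable, so Gronwall's inequality gives $X\le C\e r^2$. Integrating the inequality for $\partial_r\zeta$ again and using \eqref{eq:BV}, we get
\begin{equation}\label{eq:s1}
|S-S_0|\le C\e r,\quad|\zeta|\le C\e r^2,\quad|B-B_0|\le C\e r^{-1},\quad|V-V_0|\le C\e r^{-2}.
\end{equation}
Since $\phi^2=1+O(r^{-1})$, it follows that
\begin{equation}\label{eq:sigma}
\sigma=2\e\int_R^r\xi h\,d\xi+O(\e r)=\e r^2h-\e\int_R^r\frac{\xi\Gamma}{\cos\theta}\,d\xi+O(\e r).
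\end{equation}
Inserting this in \eqref{eq:D} gives
\begin{equation}\label{eq:DD}
D-D_0=2\e\int_R^r\frac{\xi\Gamma}{\cos\theta}\,d\xi+O(\e r).
\end{equation}
By \eqref{eq:h0} and \eqref{eq:boot}, $|\Gamma|\le C(r^{-1}+\e^{2/3})$. So $|D-D_0|\le C(\e r+\e^{5/3}r^2)$, while $|D_0|\le C$ by \eqref{eq:end2}. As $U=D^2/(2r^4)+V$ and $\e r\le1$, we conclude that
\begin{equation}\label{eq:UU}
|U-U_0|\le C\e r^{-2}.
\end{equation}

{\bf Step 2.} {\it The residue changes only through the multiplier.} Define $\Gamma_1$ by
\begin{equation}\label{eq:G1}
\Gamma-\Gamma_0=\Gamma_1-\e^2\hk\int_R^r\frac{\xi\phi^4h}{\cos\theta}\,d\xi .
\end{equation}
The last term is $O(\eta\e^2r^2)$. By \eqref{eq:s1}, $|\sec\theta-\sec\theta_0|\le C\e r$. Using also \eqref{eq:end2}, \eqref{eq:h0} and \eqref{eq:UU}, we find
\[
|\partial_r\Gamma_1|\le C\big(\e r^{-1}+r^{-2}|h-h_0|\big),\qquad|\partial_r(h-h_0)|\le C\big((|\Gamma_1|+\e)r^{-1}+\e\eta\big).
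\]
Both $\Gamma_1$ and $h-h_0$ are $O(\e)$ at $r=R$. With $Y(r)=\sup_{[R,r]}|\Gamma_1|$, we obtain
\[
|h-h_0|\le C(Y+\e)\log r+C\e\eta r,\qquad Y(r)\le C\e\ell+C\int_R^r\xi^{-2}\log\xi\;Y(\xi)\,d\xi .
\]
Hence
\begin{equation}\label{eq:s2}
|\Gamma_1|\le C\e\ell,\qquad|\Gamma-\Gamma_0|+|h-h_0|\le C\eta .
\end{equation}

This proves \eqref{eq:nh}. The first equality in \eqref{eq:sigma} now gives
\[
S-S_0=\e r+O(\e+\e r\eta\ell).
\]
This implies \eqref{eq:nS}, and also $|S|\le3/5+o(1)$. So all inequalities in \eqref{eq:boot} are strict for large $\lambda$, and $\bar r=r_*$. The bounds \eqref{eq:nB} follow from \eqref{eq:end}, \eqref{eq:end2}, \eqref{eq:s1}, \eqref{eq:DD} and \eqref{eq:s2}.

{\bf Step 3.} {\it The values at $r_*$.} By \eqref{eq:nS},
\[
S=\e r+O(r^{-1}+\eta\ell),\qquad\sec\theta=(1-\e^2r^2)^{-1/2}+O(r^{-1}+\eta\ell).
\]
Integrating $\partial_rz=-S\sec\theta$ gives the value of $z$. From \eqref{eq:h0}, \eqref{eq:nh}, \eqref{eq:G1} and \eqref{eq:s2} we get
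\[
\Gamma=\beta-\hk\big(1-\sqrt{1-\e^2r^2}\big)+O(r^{-1}+\e\ell).
\]
This is the first formula in \eqref{eq:in}. Substituting it in \eqref{eq:DD} yields
\[
\e D(r_*)=2\int_0^{1/2}\Big(\beta-\hk\big(1-\sqrt{1-\xi^2}\big)\Big)\frac{\xi\,d\xi}{\sqrt{1-\xi^2}}+O(\e\ell),
\]
which is the second.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The first four subsections prove Theorem \ref{thm:glue}.

\subsection{The cap}
Let $\mathcal C$ be the arc $(\sin\vartheta,\cos\vartheta-1)$, $\pi/6\le\vartheta\le\pi$, of the unit circle through the origin.

\begin{lem}\label{lem:cap}
For large $\lambda$ and each point of $\mathcal B$ there is an \emph{outer solution} of \eqref{eq:H}, \eqref{eq:ode} with $\kappa=\e^2\hk$ and the following properties.
\begin{itemize}
\item[1)] It starts at $r=r_*$ with the same $z$ and $h$ as the inner solution. It ends regularly on the axis with $\theta=\pi$, and it depends continuously on the parameters.
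\item[2)] After scaling by $\e$, it is within $O(\eta\ell)$ of $\mathcal C$ in $C^2$. Along it, $h=1+O(\eta\ell)$ and $k_1-k_2=O(\e\eta)$.
\item[3)] At its starting point,
\begin{equation}\label{eq:out}
\Gamma=(1+q)\hk+O(\e),\qquad\e D=-(1+q)^2\hk+O(\e).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Scale by $\e$, and mark scaled quantities with a hat. The functions $h$ and $\Gamma$ are unchanged, and $\hat D=\e D$. The system keeps its form, with mean curvature $2h$, multiplier $\hk$ and
\[
\phi=1+\frac\e{\hat\varrho},\qquad\hat B=\frac{4\e\hat p}{\hat\varrho^2(\hat\varrho+\e)},\qquad\hat V=\frac{2\e}{\phi^2\hat\varrho^3}\Big(1-\frac{3\hat p^2}{\hat\varrho^2}\Big).
\]
Near $\mathcal C$ it is smooth in $(\e,\hk)$, also at $\e=0$.

For $(\hat z_1,h_1)$ near $(-2,1)$, take the solution that ends regularly at $(0,\hat z_1)$ with $\theta=\pi$ and $h=h_1$; see Lemma \ref{lem:axis}. Follow it backwards until it crosses $\hat r=1/2$ near $\theta=\pi/6$. For $\e=\hk=0$ it is a circle of radius $1/h_1$, and at the crossing
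\[
(\hat z,h)=\Big(\hat z_1+h_1^{-1}+\sqrt{h_1^{-2}-1/4},\;h_1\Big).
\]
This is a local diffeomorphism that sends $(-2,1)$ to $(q-1,1)$. By the implicit function theorem and Proposition \ref{pro:neck}, we can match $z$ and $h$ by a continuous choice of $(\hat z_1,h_1)=(-2,1)+O(\eta\ell)$. This proves 1) and the first two claims in 2). The difference $\hat k_1-\hat k_2$ vanishes identically when $\e=\hk=0$, for every $(\hat z_1,h_1)$. So it is $O(\e+|\hk|)=O(\eta)$, which completes 2).

In particular $\hat U=O(\e)$. Let $\vartheta$ be scaled arc length, equal to $\pi$ at the endpoint. There $\Gamma=\hat D=0$. Integrating \eqref{eq:ode} gives
\[
\Gamma=\hk(1+\cos\vartheta)+O(\e).
\]
By \eqref{eq:codazzi}, $d\hat D/d\vartheta=2\Gamma\sin\vartheta+O(\e)$. Integrating once more proves \eqref{eq:out}.
\end{proof}

\subsection{Matching the residues}
Together, the inner and the outer solution generate a piecewise smooth sphere $\Sigma$. By Proposition \ref{pro:neck} and Lemma \ref{lem:cap},
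\begin{equation}\label{eq:area}
|\Sigma|=4\pi\e^{-2}(1+o(1)).
\end{equation}
Let $[\,\cdot\,]$ denote the inner value minus the outer value at the junction. By \eqref{eq:in} and \eqref{eq:out},
\[
[\Gamma]=\beta-2\hk+O(\e\ell),\qquad\e[D]=2(1-q)\beta+4q\hk+O(\e\ell).
\]
Define continuous functions on $\mathcal B$ by
\begin{align*}
\Phi_1&=\e[D]+2q[\Gamma]=2\beta+O(\e\ell),\\
\Phi_2&=[\Gamma]=\beta-2\hk+O(\e\ell),\\
\Phi_3&=|\Sigma|-4\pi\lambda^2 .
\end{align*}
Recall that $\e\ell=o(\eta)$. So $\Phi_1$ has opposite signs on the two faces of $\mathcal B$ where $s$ is an endpoint of $I_\lambda$. Likewise $\Phi_2$ has opposite signs on the faces $\hk=\pm K\eta$. By \eqref{eq:area}, $\Phi_3$ has opposite signs on the faces $\e=1/(2\lambda)$ and $\e=2/\lambda$.

The Poincar\'e--Miranda theorem \cite{Ku} states that a continuous map from a box in $\R^n$ to $\R^n$ has a zero if, for each $i$, its $i$-th component has opposite signs on the $i$-th pair of opposite faces. So $\Phi_1,\Phi_2,\Phi_3$ have a common zero $(s_\lambda,\hk,\e)$, which we now fix. Note that $\e\lambda\to1$. Also $\beta(s_\lambda)=O(\e\ell)$, which gives part 1) of Theorem \ref{thm:glue}.

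At the junction, $r$, $z$, $H$, $rH'$ and $D$ now agree. Both solutions have $\cos\theta>0$ and $|S|\le3/4$ there. For fixed $r$, $z$ and $H$, the right side of \eqref{eq:D} has derivative $-2r+O(1)<0$ with respect to $S$, by \eqref{eq:BV}. So $\theta$ agrees as well, and the two pieces form a single solution of the system. Thus $\Sigma_\lambda:=\Sigma$ is a smooth immersed sphere of area $4\pi\lambda^2$ that solves \eqref{eq:W}.

\subsection{Embeddedness}
We claim that $\varrho$ is strictly increasing along the profile. Up to $r=R$, this follows from \eqref{eq:rho} and part 1) of Proposition \ref{pro:neck}.

On the neck, $|S|\le2/3<\cos\theta$. So $|\partial_rz|<1$ and $|z|<r$, and hence $\varrho\varrho'=r\cos\theta-zS>0$.

On $\mathcal C$ the distance to the origin is $2\sin(\vartheta/2)$. It has positive derivative for $\vartheta<\pi$ and negative second derivative at $\vartheta=\pi$. On the cap, the claim therefore follows from part 2) of Lemma \ref{lem:cap}.

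So the profile is a simple arc, $\Sigma_\lambda$ is embedded, and $\min_{\Sigma_\lambda}|x|=|s_\lambda|>1$. The surface meets the axis only at height $s_\lambda$ and at a height close to $-2\lambda$. The region that it bounds meets the axis in the segment between these two points. This segment contains the origin exactly when $s_\lambda>0$. This proves part 2) of Theorem \ref{thm:glue}.

\subsection{The energy}
Let $d\bar\mu$ be the Euclidean area element, so that $H^2d\mu=(\phi^2H)^2d\bar\mu$. Cut the neck at $r_1=\e^{-2/3}$. Let $\Sigma'$ be the part of $\Sigma_\lambda$ before the cut, and $\Sigma''$ the rest. By Proposition \ref{pro:neck},
\begin{equation}\label{eq:E1}
\begin{split}
\int_{\Sigma'}H^2d\mu&=O(\e^2)+8\pi\e^2\int_R^{r_1}r\big(1+O(r^{-1}+\eta\ell+\e^2r^2)\big)dr\\
&=4\pi\e^2r_1^2+O(\e^{4/3}).
\end{split}
\end{equation}
On $\Sigma''$ we use the following consequence of \eqref{eq:H}:
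\begin{equation}\label{eq:split}
(\phi^2H)^2=4k_1k_2+(k_1-k_2)^2-2\phi^2HB-B^2 .
\end{equation}

Write $a=a(s_\lambda)$. By \eqref{eq:nS}, $S(r_1)=\e r_1+a/r_1+O(\e)$. Since $k_1k_2\,d\bar\mu$ integrates over each parallel to $2\pi\sin\theta\,d\theta$, we obtain
\begin{equation}\label{eq:E2}
\int_{\Sigma''}4k_1k_2\,d\bar\mu=8\pi\big(1+\cos\theta(r_1)\big)=16\pi-4\pi\e^2r_1^2-8\pi a\e+O(\e^{4/3}).
\end{equation}

By \eqref{eq:nB} and Lemma \ref{lem:cap}, we have $|k_1-k_2|\le C(\varrho^{-2}+\e\eta)$ and $|B|\le C\e/\varrho$ on $\Sigma''$. Hence $\int_{\Sigma''}|B|\,d\bar\mu\le C$ and
\begin{equation}\label{eq:E3}
\int_{\Sigma''}\big((k_1-k_2)^2+B^2\big)d\bar\mu\le C(r_1^{-2}+\eta^2+\e^2\ell)=O(\e^{4/3}).
\end{equation}

Finally, on $\Sigma''$ we have $\phi^2H=2\e(1+O(\e^{2/3}))$ and $B=4p\varrho^{-3}(1+O(\e^{2/3}))$. The integral of $p\varrho^{-3}$ over $\Sigma''$ is its solid angle as seen from the origin. This equals $2\pi(1+z/\varrho)$, evaluated at $r_1$, and is $2\pi+O(\e^{1/3})$ by \eqref{eq:nB}. So
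\begin{equation}\label{eq:E4}
-2\int_{\Sigma''}\phi^2HB\,d\bar\mu=-32\pi\e+O(\e^{4/3}).
\end{equation}

Adding \eqref{eq:E1} and \eqref{eq:E2}--\eqref{eq:E4}, we arrive at
\[
\int_{\Sigma_\lambda}H^2d\mu=16\pi-8\pi(4+a)\e+O(\e^{4/3}).
\]
Since $|\Sigma_\lambda|=4\pi\lambda^2$ and $\e\lambda\to1$, we conclude that $m_H(\Sigma_\lambda)=1+a/4+o(1)$. The proof of Theorem \ref{thm:glue} is complete.

\subsection{Conclusion}
By part 2) of Theorem \ref{thm:planes}, $(1,1+\delta)$ contains infinitely many disjoint open intervals on which $a>0$ and at whose endpoints $a=0$. By the mean value theorem, each of them contains a compact interval at whose endpoints $a'$ has opposite signs. Choose $j$ such compact intervals $I_1,\dots,I_j$. By part 3) of Theorem \ref{thm:planes}, each $a(I_i)$ is a compact subset of $(0,4)$.

For every large $\lambda$, Theorem \ref{thm:glue} now gives $j$ embedded area-constrained Willmore spheres of area $4\pi\lambda^2$. They enclose the horizon, and they satisfy $1<m_H<2$ and $\min|x|<1+\delta$. Isometries of $M$ preserve $|x|$, and the values of $\min|x|$ lie in the disjoint intervals $I_i$. So the spheres are pairwise non-congruent.

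Intervals on which $a<0$ give, in the same way, spheres that enclose the horizon and have $0<m_H<1$. Since $a$ is odd, it also takes both signs arbitrarily close to $-1$. The corresponding intervals in $(-1-\delta,-1)$ give spheres that do not enclose the horizon, with Hawking mass in either range. Scaling back to general $m$ proves Theorem \ref{thm:main}. \qed

\appendix
\section{Solutions that are regular on the axis}

\begin{lem}\label{lem:axis}
Let $|s|>1$ and $H_1,\kappa\in\R$. Near $\tau=0$ there is a unique solution of \eqref{eq:H}, \eqref{eq:ode} with $(r,z,\theta,H,rH')=(0,s,0,H_1,0)$ at $\tau=0$ and with continuous principal curvatures. It generates a smooth surface. The functions $r,z,\theta,k_1,k_2,H,rH'$ depend smoothly on the data in the uniform norm, and on any parameter on which $\phi$, $B$ and $V$ depend smoothly. The same holds for solutions that end on the axis with $\theta=\pi$.
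\end{lem}

\begin{proof}
Use $r\in[0,\delta]$ as the variable and $(z,H,k_2)\in C^0([0,\delta])^3$ as the unknown, with $\sin\theta=rk_2$ and $k_1-k_2=\phi^2H+B-2k_2$. The problem is equivalent to
\begin{gather*}
z=s-\int_0^r\frac{\xi k_2}{\cos\theta}\,d\xi,\qquad k_2=\frac1{r^2}\int_0^r\xi(\phi^2H+B)\,d\xi,\\
H=H_1-\int_0^r\frac1{\xi\cos\theta}\int_0^\xi\frac{\xi'(U+\kappa\phi^4)H}{\cos\theta}\,d\xi'\,d\xi .
\end{gather*}
On bounded sets where $|z-s|$ is small, the right sides for $z$ and $H$ have Lipschitz constant $O(\delta)$. The right side for $k_2$ has Lipschitz constant $O(1)$ in $(z,H)$ and $O(\delta)$ in $k_2$. Choose $c>0$ small, and then $\delta$ small. The right sides then define a contraction for the norm $\|z\|_\infty+\|H\|_\infty+c\|k_2\|_\infty$, which depends smoothly on the parameters. Its fixed point gives a $C^2$ graph on which $H$ is $C^1$ and solves \eqref{eq:W} weakly. Smoothness follows from elliptic regularity, applied in turn to \eqref{eq:H} and \eqref{eq:W}.

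The last statement follows from the symmetry $(\tau,\theta,H)\mapsto(-\tau,\theta-\pi,-H)$.
\end{proof}

\begin{thebibliography}{EKMS}

\bibitem[BM]{BM} E. Barbosa and D. Moya, \emph{Proper free-boundary minimal hypersurfaces with a rotational symmetry in the Schwarzschild space}, arXiv:2108.00693.

\bibitem[BK]{BK} M. Bauer and E. Kuwert, \emph{Existence of minimizing Willmore surfaces of prescribed genus}, Int. Math. Res. Not. (2003), no. 10, 553--576.

\bibitem[Br]{Br} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 247--269.

\bibitem[CK]{CK} O. Chodosh and D. Ketover, \emph{Asymptotically flat three-manifolds contain minimal planes}, arXiv:1709.09650.

\bibitem[CLY]{CLY} J. Choe, J. Lee and E. Yeon, \emph{Complete minimal surfaces of finite topology in the doubled Schwarzschild 3-manifold}, arXiv:2307.04625.

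\bibitem[EK1]{EK} M. Eichmair and T. Koerber, \emph{Large area-constrained Willmore surfaces in asymptotically Schwarzschild 3-manifolds}, arXiv:2101.12665.

\bibitem[EK2]{EK2} M. Eichmair and T. Koerber, \emph{The Willmore center of mass of initial data sets}, arXiv:2201.12077.

\bibitem[EKMS]{EKMS} M. Eichmair, T. Koerber, J. Metzger and F. Schulze, \emph{Huisken--Yau-type uniqueness for area-constrained Willmore spheres}, Duke Math. J. \textbf{173} (2024); arXiv:2204.04102.

\bibitem[IMM]{IMM} N. Ikoma, A. Malchiodi and A. Mondino, \emph{Embedded area-constrained Willmore tori of small area in Riemannian three-manifolds I: Minimization}, arXiv:1411.4396.

\bibitem[Ko]{K} T. Koerber, \emph{The area preserving Willmore flow and local maximizers of the Hawking mass in asymptotically Schwarzschild manifolds}, arXiv:1810.12866.

\bibitem[Ku]{Ku} W. Kulpa, \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly \textbf{104} (1997), 545--550.

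\bibitem[LMS]{LMS} T. Lamm, J. Metzger and F. Schulze, \emph{Foliations of asymptotically flat manifolds by surfaces of Willmore type}, Math. Ann. \textbf{350} (2011), 1--78.

\bibitem[LR]{LR} P. Laurain and T. Rivi\`ere, \emph{Energy quantization of Willmore surfaces at the boundary of the moduli space}, Duke Math. J. \textbf{167} (2018), 2073--2124.

\bibitem[LYZ]{LYZ} Y. Li, H. Yin and J. Zhou, \emph{3-circle theorem for Willmore surfaces II: degeneration of the complex structure}, arXiv preprint, November 2024.

\bibitem[PR]{PR} R. Pedrosa and M. Ritor\'e, \emph{Isoperimetric domains in the Riemannian product of a circle with a simply connected space form and applications to free boundary problems}, Indiana Univ. Math. J. \textbf{48} (1999), 1357--1394.

\end{thebibliography}
\end{document}
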